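\documentclass[a4paper,12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[colorlinks=true,linkcolor=black,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theol}{Theorem}
\renewcommand{\thetheol}{\Alph{theol}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Fix}{Fix}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\Stab}{Stab}
\DeclareMathOperator{\supp}{supp}
\newcommand{\al}{\alpha}
\newcommand{\Ga}{\Gamma}
\newcommand{\La}{\Lambda}
\newcommand{\fC}{\mathfrak C}
\newcommand{\N}{\mathbf N}
\newcommand{\Q}{\mathbf Q}
\newcommand{\Z}{\mathbf Z}
\newcommand{\SNQ}{\Stab_N(\Q_2)}
\newcommand{\ti}{\tilde}
\newcommand{\ov}{\overline}

\begin{document}

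\title[A short classification of fraction groups]{A short proof of Brothier's classification of Thompson related groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Jones' technology turns a group $\Ga$ and an automorphism $\al$ of $\Ga$ into a split extension of Thompson's group $V$.
Brothier proved that this extension determines, and is determined by, the group $\Ga$ together with the outer conjugacy class of $\al$. He also computed its automorphism group when $\al$ is the identity.

We give short proofs of both theorems.
The only result taken from the literature is the simplicity of $V$; in particular Rubin's reconstruction theorem is not needed.
\end{abstract}

\maketitle

\section*{Introduction}

While trying to build conformal field theories from subfactors, Jones found a way of producing actions of Thompson's groups from functors on a category of forests \cite{Jon17,Jon18}.
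When the functor takes values in groups, the outcome is a semidirect product $K\rtimes V$.
Groups of this kind were also found by Tanushevski and by Witzel and Zaremsky \cite{Tan16,WZ18}.
Their isomorphism problem was first studied by Brothier \cite{Bro20a,Bro20b}.
The purpose of this article is to simplify the proofs of the two main theorems of \cite{Bro20a}.

\subsection*{Construction of the groups}
Fix a group $\Ga$ and $\al\in\Aut(\Ga)$.
Label the leaves of a finite binary tree by elements of $\Ga$, and allow a leaf labelled $g$ to be split into two leaves labelled $\al(g)$ and $e$.
Labelled trees modulo splitting form a group $K$, on which $V$ acts by moving the labels.
We call $G(\Ga,\al):=K\rtimes V$ the \textit{fraction group} of $(\Ga,\al)$.
It is a twisted restricted wreath product $\oplus_{\Q_2}\Ga\rtimes V$ over the set $\Q_2$ of dyadic rationals of $[0,1)$, and the twist disappears when $\al=\id_\Ga$.

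\subsection*{The main results}
We write $\ad(h)$ for the conjugation $g\mapsto hgh^{-1}$.

\begin{theol}[Brothier]\label{th:A}
Let $\Ga,\ti\Ga$ be any groups and let $\al\in\Aut(\Ga)$, $\ti\al\in\Aut(\ti\Ga)$.
Then $G(\Ga,\al)\simeq G(\ti\Ga,\ti\al)$ exactly when
$$\ti\al=\ad(h)\circ\beta\al\beta^{-1}$$
for some isomorphism $\beta:\Ga\to\ti\Ga$ and some $h\in\ti\Ga$.
\end{theol}

For the second theorem put $G=G(\Ga,\id_\Ga)$.
Let $N(G)$ be the group of those $f\in\prod_{\Q_2}\Ga$ that normalise $G$ inside $\prod_{\Q_2}\Ga\rtimes V$.
It contains the constant maps $\ov g$, $g\in\Ga$, and thus a central copy of the centre $Z\Ga$.
Let $\SNQ$ be the group of homeomorphisms $\varphi$ of Cantor space with $\varphi V\varphi^{-1}=V$ and $\varphi(\Q_2)=\Q_2$.

\begin{theol}[Brothier]\label{th:B}
If $\Ga$ is nontrivial, then $\Aut(G)$ is the quotient of
$$Q:=\big(Z\Ga\times N(G)/Z\Ga\big)\rtimes\big(\SNQ\times\Aut(\Ga)\big)$$
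by the subgroup $\{(e,\ov g,\id,\ad(g)^{-1}):\ g\in\Ga\}$.
\end{theol}

The action defining $Q$ and the quotient map are given by \eqref{eq:sigma} and \eqref{eq:Xi}.
They are those of \cite[Section 4]{Bro20a}, where $\Ga$ is likewise assumed to be nontrivial.

\subsection*{Comparison with earlier proofs}
The argument of \cite{Bro20a} has four laborious or deep steps. We replace each of them.

$\bullet$ \textit{Isomorphisms preserve $K$.}
In \cite{Bro20a} this comes from commutator computations in chains of normal subgroups, which identify $K$ as the largest normal subgroup with a certain decomposition property.
We look instead at the image of $K$ in the simple group $V$ (Proposition \ref{prop:base}).

$\bullet$ \textit{Isomorphisms permute the coordinates of $K$.}
In \cite{Bro20a} the permutation is a homeomorphism supplied by Rubin's theorem \cite{Rub96}, see also \cite{BEM22}.
We go in the opposite direction.
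The permutation is read off from finite supports, because an infinite simple group acts trivially on a finite set (Proposition \ref{prop:spatial}).
Its continuity is then easy.

$\bullet$ \textit{Inner automorphisms do not affect the fraction group.}
In \cite{Bro20a} one builds an isomorphism of unrestricted wreath products from a recursively defined nonabelian cocycle, and corrects it so that it respects finite supports.
We give a model of $G(\Ga,\al)$ which only involves the morphism $\Ga\rtimes_\al\Z\to\Z$ (Proposition \ref{prop:model}).
The invariance is then visible.

$\bullet$ \textit{The automorphism group.}
In \cite{Bro20a} one classifies all cocycles with abelian coefficients, and verifies through a series of slope identities that \eqref{eq:sigma} is an action.
We use a single short lemma on cocycles, and obtain \eqref{eq:sigma} as a conjugation action inside $\Aut(G)$.

The closest later work is that of De Nicola Larsen \cite{DNL25}.
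He proves a structure theorem for isomorphisms between all groups $K\rtimes V$ arising from an isomorphism $K\simeq K^2$.
It recovers the first two steps above, and he applies it to unrestricted wreath products.
We do not use this theorem, and our second step does not reach its generality since it relies on finite supports.

\subsection*{Further comments on the proofs}
Several ingredients are kept from \cite{Bro20a}, and are reproved below.
These are the splitting of $K$ into two conjugate halves (also the starting point of \cite{DNL25}), the wreath product description, the cocycle $p$, the use of the subgroups $W_x$, the comparison of slopes at a fixed point, and the elementary automorphisms.
For groups of germs of $V$ see also \cite{BL10}.
Three further ideas are classical.
Recovering a topology from the sets moved by group elements is the usual principle behind reconstruction theorems.
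Proposition \ref{prop:model} is an embedding in the style of Krasner and Kaloujnine \cite{KK51}.
Lemma \ref{lem:shapiro} is a case of the nonabelian Shapiro lemma, close to the conjugacy of complements in wreath products used by Neumann \cite{Neu64}.

\section{Preliminaries}

\subsection{Thompson's group $V$}\label{sec:V}

{\bf Cantor space.}
Equip $\fC=\{0,1\}^\N$ with the metric for which two distinct points are at distance $2^{-n}$, where $n$ is the length of their longest common prefix.
A finite word $u$ has a length $|u|$ and a \textit{cone} $u\fC$.
We identify $\Q_2$ with the dense set of points $u0^\infty$, and write $0$ for $0^\infty$.
For $x\in\Q_2$ let $|x|$ be the least length of a word $u$ with $x=u0^\infty$.
If $f$ is a map defined on $\Q_2$ and $\varphi$ permutes $\Q_2$, we put $f^\varphi:=f\circ\varphi^{-1}$.
We identify a \textit{tree} with its set of leaves, a finite set of words whose cones partition $\fC$.

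{\bf The group.}
For a homeomorphism $v$ of $\fC$, write $v:u\to u'$ if $v(uz)=u'z$ for all $z\in\fC$.
Thompson's group $V$ consists of those $v$ for which every point has a prefix $u$ with $v:u\to u'$ for some word $u'$.
We use the following classical theorem \cite[Section 6]{CFP96}:
\begin{center}\textit{The group $V$ is infinite and simple.}\end{center}
Note that a morphism from an infinite simple group to a finite group, or to an abelian group, is trivial.

For any nonempty words $u,u'$ there is $v\in V$ with $v:u\to u'$, since the complements of the two cones can be cut into the same number of cones.
In particular, $V$ is transitive on $\Q_2$ and has no global fixed point in $\fC$.

{\bf Slopes.}
If $v:u\to u'$ and $x\in u\fC$, put $\ell(v,x):=|u|-|u'|$.
Near $x$ the map $v$ multiplies distances by $2^{\ell(v,x)}$, so $\ell$ is well defined and
\begin{equation}\label{eq:chain}
\ell(vw,x)=\ell(v,wx)+\ell(w,x).
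\end{equation}
If $vx=x$, then both $u$ and $u'$ are prefixes of $x$.
In that case $\ell(v,x)=0$ if and only if $v$ is the identity near $x$.

For $x\in\Q_2$ let $V_x$ be the stabiliser of $x$, and let $W_x$ be the subgroup of elements that are the identity near $x$.
Then $\ell(\cdot,x):V_x\to\Z$ is a morphism with kernel $W_x$.
It is onto: write $x=u0^\infty$ with $u$ nonempty and take $v:u0\to u$.

\begin{lemma}\label{lem:W}
For $x\in\Q_2$ the group $W_x$ is infinite and simple, and $x$ is its only fixed point.
\end{lemma}

\begin{proof}
The group $W_x$ is the increasing union of the pointwise stabilisers $\Fix_V(u\fC)$, where $u$ runs over the nonempty prefixes of $x$.
The complement of $u\fC$ is a disjoint union of $|u|$ cones.
Send them by prefix replacement onto the cones of a tree with $|u|$ leaves.
This conjugates $\Fix_V(u\fC)$, acting on $\fC\setminus u\fC$, to $V$ acting on $\fC$.
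So $\Fix_V(u\fC)$ is infinite, simple and without fixed points outside $u\fC$.
Since an increasing union of simple groups is simple, the lemma follows.
\end{proof}

\begin{lemma}\label{lem:normaliser}
The following assertions hold.
\begin{enumerate}
\item Let $\phi\in\Aut(V)$ and let $\varphi$ be a permutation of $\Q_2$ such that $\varphi(vx)=\phi(v)\varphi(x)$ for all $v\in V$, $x\in\Q_2$.
Then $\varphi$ extends to an element of $\SNQ$, and $\phi(v)=\varphi v\varphi^{-1}$.
\item If $\varphi\in\SNQ$, $x\in\Q_2$ and $v\in V_x$, then $\ell(\varphi v\varphi^{-1},\varphi x)=\ell(v,x)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Proof of (1).
If an involution $w\in V$ fixes $y\in\fC$, then $2\ell(w,y)=0$ by \eqref{eq:chain}, so $w$ is the identity near $y$.
Hence the set $M(w)$ of points moved by $w$ is clopen, that is, a finite union of cones.
Every cone $u\fC$ is of the form $M(w)$: let $w$ exchange $u0\fC$ and $u1\fC$.
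Then
$$\varphi^{-1}(u\fC\cap\Q_2)=M(\phi^{-1}(w))\cap\Q_2.$$
So, for each $n$, the first $n$ letters of $\varphi(x)$ are determined by a prefix of $x$ of bounded length.
Thus $\varphi$ is uniformly continuous, and by symmetry so is $\varphi^{-1}$.
They extend to mutually inverse homeomorphisms of $\fC$, and $\varphi v=\phi(v)\varphi$ by density.

Proof of (2).
Conjugation by $\varphi$ carries $V_x$ onto $V_{\varphi x}$ and $W_x$ onto $W_{\varphi x}$.
It therefore induces an automorphism of $\Z$, and the equality holds up to sign.
Near $x$, the map $v$ multiplies the distance to $x$ by $2^{\ell(v,x)}$.
So $\ell(v,x)<0$ if and only if $v^ny\to x$ as $n\to+\infty$ for some $y\neq x$.
This condition is invariant under conjugation by a homeomorphism, so the signs agree.
\end{proof}

{\bf A finitely supported cocycle.}
For $v\in V$ define $p_v:\Q_2\to\Z$ by
$$p_v(vx):=\ell(v,x)+|vx|-|x|.$$
From the definition and \eqref{eq:chain} we get
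\begin{equation}\label{eq:p}
p_{vw}=p_v+p_w^v,\qquad\text{and}\qquad p_v(x)=\ell(v,x)\ \text{ if } vx=x.
\end{equation}
Moreover, $p_v$ has finite support.
Indeed, suppose that $v:u\to u'$ and $x=uy$ with $y\in\Q_2\setminus\{0\}$.
Then $|x|=|u|+|y|$ and $|vx|=|u'|+|y|$, so $p_v(vx)=0$.
This leaves at most one exception in $u\fC$, and finitely many such cones cover $\fC$.

\subsection{Fraction groups}
Let $\al_0,\al_1$ be endomorphisms of a group $\Ga$.
To a tree $t$ attach the group $\Ga^t$ of labellings of its leaves.
When a leaf $u$ labelled $g$ is split, give $u0$ and $u1$ the labels $\al_0(g)$ and $\al_1(g)$.
This defines a directed system of groups, with limit $K:=\varinjlim_t\Ga^t$.

To apply $v\in V$ to an element of $K$, represent the latter on a tree so fine that each leaf $u$ satisfies $v:u\to u'$ for some $u'$, and move the label of $u$ to $u'$.
This is the Jones action, and $K\rtimes V$ is the fraction group of $(\Ga,\al_0,\al_1)$.
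Write $[g,u]\in K$ for the class of any labelling equal to $g$ at a leaf $u$ and to $e$ elsewhere. Then
\begin{equation}\label{eq:jones}
v[g,u]v^{-1}=[g,u']\quad\text{ whenever } v:u\to u'.
\end{equation}
The group $G(\Ga,\al)$ is obtained by taking $\al_0=\al$ and $\al_1$ trivial.

\section{A general property of fraction groups}

In this section the endomorphisms $\al_0,\al_1$ are arbitrary.

\begin{proposition}\label{prop:base}
Every isomorphism $\theta:K\rtimes V\to\ti K\rtimes V$ of fraction groups maps $K$ onto $\ti K$.
\end{proposition}

\begin{proof}
For $i=0,1$ let $K_i\subset K$ be the subgroup of classes of labellings supported on leaves that begin with $i$.
Then $K_0$ and $K_1$ commute, generate $K$, and are conjugate under the element of $V$ that flips the first letter.

Let $\rho:K\rtimes V\to V$ be $\theta$ followed by the quotient map.
If the normal subgroup $\rho(K)$ is nontrivial, then $\rho(K)=V$.
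In that case $\rho(K_0)$ is normal in $V$, so it equals its conjugate $\rho(K_1)$, with which it commutes.
Hence $V=\rho(K_0)$ is abelian, which is false.
So $\theta(K)\subset\ti K$, and the same argument applies to $\theta^{-1}$.
\end{proof}

\section{Description and classification}

From now on $G=G(\Ga,\al)$ and $\ti G=G(\ti\Ga,\ti\al)$, where $\al$ and $\ti\al$ are automorphisms.

\subsection{Two descriptions of the fraction group}
For $g\in\Ga$ and $x\in\Q_2$, let $g_x\in\oplus_{\Q_2}\Ga$ take the value $g$ at $x$ and $e$ elsewhere.
Put $\Ga_x:=\{g_x:\ g\in\Ga\}$.

\begin{proposition}\label{prop:wreath}
The group $K$ can be identified with $\oplus_{\Q_2}\Ga$ in such a way that
\begin{equation}\label{eq:action}
vg_xv^{-1}=\big(\al^{p_v(vx)}(g)\big)_{vx},\qquad v\in V,\ g\in\Ga,\ x\in\Q_2.
\end{equation}
\end{proposition}

\begin{proof}
The points $u0^\infty$ given by the leaves $u$ of a tree $t$ are distinct.
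Embed $\Ga^t$ in $\oplus_{\Q_2}\Ga$ by sending the label $g$ at $u$ to $(\al^{|x|-|u|}(g))_x$, where $x=u0^\infty$.
These embeddings are compatible with splitting, and their images exhaust $\oplus_{\Q_2}\Ga$.
This gives the identification.

Given $v$ and $x$, write $x=u0^\infty$ with $u$ long enough that $v:u\to u'$.
Then $g_x=[\al^{|u|-|x|}(g),u]$ and $vx=u'0^\infty$, so \eqref{eq:jones} gives
\[
vg_xv^{-1}=[\al^{|u|-|x|}(g),u']=\big(\al^{|vx|-|u'|+|u|-|x|}(g)\big)_{vx}.\qedhere
\]
\end{proof}

The twist can be removed by enlarging $\Ga$.
Let $\La:=\Ga\rtimes\langle\tau\rangle$, where $\tau$ has infinite order and $\tau g\tau^{-1}=\al(g)$.
Let $\deg:\La\to\Z$ be the morphism $g\tau^n\mapsto n$.

\begin{proposition}\label{prop:model}
The group $G$ is isomorphic to the subgroup
$$\{bv:\ b\in\oplus_{\Q_2}\La,\ v\in V,\ \deg\circ\, b=p_v\}$$
of the untwisted wreath product $\oplus_{\Q_2}\La\rtimes V$, in which $vbv^{-1}=b^v$.
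In particular, $G$ only depends on the isomorphism class of the pair $(\La,\deg)$.
\end{proposition}

\begin{proof}
The map $\tau^{p_v}:x\mapsto\tau^{p_v(x)}$ has finite support, and $v\mapsto\tau^{p_v}v$ is a morphism by \eqref{eq:p}.
Conjugation by $\tau^{p_v}v$ acts on $\oplus_{\Q_2}\Ga$ as in \eqref{eq:action}.
So $av\mapsto a\tau^{p_v}v$ is a morphism on $G$.
It is injective, and its image is the stated set because $\ker(\deg)=\Ga$.
\end{proof}

\subsection{Classification of the fraction groups}
We first show that isomorphisms permute the coordinate subgroups.

\begin{proposition}\label{prop:spatial}
Let $\theta:G\to\ti G$ be an isomorphism, with $\Ga$ nontrivial.
There is $\varphi\in\SNQ$ such that
$$\theta(\Ga_x)=\ti\Ga_{\varphi x}\quad\text{and}\quad\theta(v)\in\ti K\cdot\varphi v\varphi^{-1}\qquad\text{for all } x\in\Q_2,\ v\in V.$$
\end{proposition}

\begin{proof}
By Proposition \ref{prop:base} we have $\theta(K)=\ti K$, so $\theta(v)\in\ti K\phi(v)$ for some $\phi\in\Aut(V)$.

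{\bf Claim:} If $a\in\Ga_x$ and $y\in\supp(\theta(a))$, then $\phi(W_x)\subset W_y$.

By \eqref{eq:p} and \eqref{eq:action}, the group $W_x$ centralises $a$.
Conjugation by $\theta(v)$ moves supports by $\phi(v)$, so $\phi(W_x)$ permutes the finite set $\supp(\theta(a))$.
By Lemma \ref{lem:W} this group is infinite and simple.
It therefore fixes $y$, and the morphism $\ell(\cdot,y)$ vanishes on it.
This proves the claim.

Keep such $a$ and $y$.
The claim, applied to $\theta^{-1}$ and to a nontrivial element of $\ti\Ga_y$, gives $z\in\Q_2$ with
$$W_x\subset\phi^{-1}(W_y)\subset W_z.$$
As $W_x$ only fixes $x$, we get $z=x$ and $\phi(W_x)=W_y$.
So $y$ is the unique fixed point of $\phi(W_x)$.
It only depends on $x$, and we call it $\varphi(x)$.

We have shown that $\theta(\Ga_x)\subset\ti\Ga_{\varphi x}$ and $\phi(W_x)=W_{\varphi x}$ for all $x\in\Q_2$.
The second relation makes $\varphi$ injective.
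Since $\theta(K)=\ti K$, the map $\varphi$ is then bijective and the inclusions are equalities.
Applying $\theta$ to $v\Ga_xv^{-1}=\Ga_{vx}$ gives $\phi(v)\varphi(x)=\varphi(vx)$, and Lemma \ref{lem:normaliser}(1) concludes.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:A}]
Suppose that $\ti\al=\ad(h)\circ\beta\al\beta^{-1}$.
In $\ti\La=\ti\Ga\rtimes\langle\ti\tau\rangle$ the element $h^{-1}\ti\tau$ acts on $\ti\Ga$ as $\beta\al\beta^{-1}$.
Hence $g\tau^n\mapsto\beta(g)(h^{-1}\ti\tau)^n$ is an isomorphism $\La\to\ti\La$ that preserves $\deg$.
By Proposition \ref{prop:model}, $G\simeq\ti G$.

Conversely, let $\theta:G\to\ti G$ be an isomorphism.
If $\Ga$ is trivial, then so is $\ti\Ga$ by Proposition \ref{prop:base}, and we are done.
Otherwise take $\varphi$ from Proposition \ref{prop:spatial} and put $y:=\varphi(0)$.
The formula $\theta(g_0)=\beta(g)_y$ defines an isomorphism $\beta:\Ga\to\ti\Ga$.
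Choose $v\in V_0$ with $\ell(v,0)=1$, and write $\theta(v)=cw$ with $c\in\ti K$ and $w=\varphi v\varphi^{-1}$.
Then $wy=y$, and $\ell(w,y)=1$ by Lemma \ref{lem:normaliser}(2).
By \eqref{eq:action}, the element $v$ acts on $\Ga_0$ as $\al$, while $cw$ acts on $\ti\Ga_y$ as $\ad(c(y))\circ\ti\al$.
Therefore $\beta\al\beta^{-1}=\ad(c(y))\circ\ti\al$, and we take $h=c(y)^{-1}$.
\end{proof}

\begin{remark}
As in \cite{Bro20a}, the case of an endomorphism $\al$ follows.
Let $\hat\Ga$ be the direct limit of $\Ga\xrightarrow{\al}\Ga\xrightarrow{\al}\cdots$, let $\hat\al$ be its automorphism induced by $\al$, and let $\iota:\Ga\to\hat\Ga$ be the map from the first term.
Then $\ker\iota=\bigcup_n\ker\al^n$ and $\hat\Ga=\bigcup_n\hat\al^{-n}\iota(\Ga)$.
In view of the relation $[g,u]=[\al^n(g),u0^n]$ and its analogue for $\hat\al$, applying $\iota$ to all labels gives an isomorphism $G(\Ga,\al)\to G(\hat\Ga,\hat\al)$.
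Theorem \ref{th:A} applies to the latter group.
\end{remark}

\section{The automorphism group of an untwisted fraction group}

In this section $\Ga$ is nontrivial and $\al=\id_\Ga$, so that $vav^{-1}=a^v$ for $a\in K$ and $v\in V$.

\subsection{Elementary automorphisms}
Every $f\in\prod_{\Q_2}\Ga$ normalises $K$, and $fvf^{-1}=f(f^v)^{-1}v$. Hence
\begin{equation}\label{eq:N}
f\in N(G)\iff f(f^v)^{-1}\in K\ \text{ for all } v\in V.
\end{equation}
The group $N(G)$ acts on $G$ by conjugation.
The groups $\SNQ\times\Aut(\Ga)$ and $Z\Ga$ act on $G$ by the automorphisms
$$A_{\varphi,\beta}(av):=(\beta\circ a)^\varphi\cdot\varphi v\varphi^{-1},\qquad E_\zeta(av):=a\,\zeta^{p_v}v.$$
Here $E_\zeta$ is a morphism by \eqref{eq:p}.
In the model of Proposition \ref{prop:model}, it is induced by the automorphism of $\La=\Ga\times\langle\tau\rangle$ that fixes $\Ga$ and sends $\tau$ to $\zeta\tau$.

Since $\zeta$ is central, $E_\zeta$ commutes with $\ad(f)$.
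So $D(\zeta,f):=E_\zeta\ad(f)$ defines a morphism $D:Z\Ga\times N(G)\to\Aut(G)$, and
\begin{equation}\label{eq:D}
D(\zeta,f)(a)=faf^{-1},\qquad D(\zeta,f)(v)=\zeta^{p_v}f(f^v)^{-1}v.
\end{equation}

\begin{lemma}\label{lem:D}
If $D(\zeta,f)$ fixes $V$ pointwise, then $\zeta=e$ and $f$ is constant.
Consequently, $D$ induces an embedding of $Z\Ga\times N(G)/Z\Ga$ in $\Aut(G)$.
\end{lemma}

\begin{proof}
Evaluating $\zeta^{p_v}f(f^v)^{-1}=e$ at $0$, for some $v\in V_0$ with $\ell(v,0)=1$, gives $\zeta=e$.
Then $f=f^v$ for all $v$, so $f$ is constant by transitivity.
Finally, $\ad(\ov g)$ is trivial exactly when $g\in Z\Ga$.
\end{proof}

\subsection{The semidirect product}
Given a group $L$, a \textit{cocycle} is a map $c:V\to\prod_{\Q_2}L$ such that $c_{vw}=c_vc_w^v$ for all $v,w\in V$.

\begin{lemma}\label{lem:shapiro}
Let $c$ be a cocycle with $c_v(0)=e$ for all $v\in V_0$.
Then $f(v0):=c_v(v0)$ defines a map $f:\Q_2\to L$ with $f(0)=e$ and $c_v=f(f^v)^{-1}$ for all $v\in V$.
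\end{lemma}

\begin{proof}
We have $c_{vw}(vw0)=c_v(vw0)\,c_w(w0)$.
For $w\in V_0$ this says that $f$ is well defined.
For general $w$ it says that $f(vx)=c_v(vx)f(x)$, where $x=w0$.
\end{proof}

Let $\varphi\in\SNQ$.
By \eqref{eq:p} and Lemma \ref{lem:normaliser}(2), the map $v\mapsto(p_{\varphi^{-1}v\varphi})^\varphi-p_v$ is a cocycle satisfying the hypothesis of Lemma \ref{lem:shapiro}, with $L=\Z$.
We obtain $\mu_\varphi:\Q_2\to\Z$ such that
\begin{equation}\label{eq:mu}
(p_{\varphi^{-1}v\varphi})^\varphi=p_v+\mu_\varphi-\mu_\varphi^v\quad\text{ for all } v\in V.
\end{equation}
In particular $\mu_\varphi-\mu_\varphi^v$ has finite support, so $\zeta^{\mu_\varphi}\in N(G)$ for every $\zeta\in Z\Ga$ by \eqref{eq:N}.
Explicitly,
$$\mu_\varphi(v0)=\ell(\varphi^{-1}v\varphi,\varphi^{-1}0)-\ell(v,0)+|\varphi^{-1}v0|-|v0|-|\varphi^{-1}0|.$$
This differs from the map $\mu_\varphi$ of \cite{Bro20a} only by the last term, a constant that has no effect in $N(G)/Z\Ga$.

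\begin{proposition}\label{prop:Q}
The formula
\begin{equation}\label{eq:sigma}
(\varphi,\beta)\cdot(\zeta,f):=\big(\beta(\zeta),\ (\beta\circ f)^\varphi\,\beta(\zeta)^{\mu_\varphi}\big)
\end{equation}
defines an action of $\SNQ\times\Aut(\Ga)$ on $Z\Ga\times N(G)/Z\Ga$ by automorphisms.
If $Q$ is the associated semidirect product, then
\begin{equation}\label{eq:Xi}
\Xi:Q\to\Aut(G),\qquad(\zeta,f,\varphi,\beta)\mapsto E_\zeta\ad(f)A_{\varphi,\beta}
\end{equation}
is a morphism.
\end{proposition}

\begin{proof}
Put $F:=(\beta\circ f)^\varphi$ and $\xi:=\beta(\zeta)$.
By \eqref{eq:D}, the automorphism $A_{\varphi,\beta}D(\zeta,f)A_{\varphi,\beta}^{-1}$ is given by
$$a\mapsto FaF^{-1},\qquad v\mapsto\xi^{(p_{\varphi^{-1}v\varphi})^\varphi}F(F^v)^{-1}v.$$
By \eqref{eq:mu} it equals $D(\xi,F\xi^{\mu_\varphi})$.
Thus, under the embedding of Lemma \ref{lem:D}, formula \eqref{eq:sigma} is conjugation by $A_{\varphi,\beta}$ in $\Aut(G)$.
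Both assertions follow.
\end{proof}

\subsection{Decomposition of automorphisms}

\begin{proof}[Proof of Theorem \ref{th:B}]
We show that $\Xi$ is onto and compute its kernel.

{\bf Surjectivity.}
Let $\theta\in\Aut(G)$.
Take $\varphi$ from Proposition \ref{prop:spatial}, and define $\beta\in\Aut(\Ga)$ by $\theta(g_0)=\beta(g)_{\varphi0}$.
After replacing $\theta$ with $A_{\varphi,\beta}^{-1}\theta$, we may assume that $\theta$ fixes $\Ga_0$ pointwise and that $\theta(v)=c_vv$ for a cocycle $c:V\to K$.

Each $v\in V_0$ centralises $\Ga_0$, hence so does $c_vv$, and thus $c_v(0)\in Z\Ga$.
The map $v\mapsto c_v(0)$ is then a morphism $V_0\to Z\Ga$.
It is trivial on the infinite simple group $W_0$, so there is $\zeta\in Z\Ga$ with
$$c_v(0)=\zeta^{\ell(v,0)}=\zeta^{p_v(0)}\quad\text{ for all } v\in V_0.$$
After replacing $\theta$ with $E_\zeta^{-1}\theta$, we may also assume that $c_v(0)=e$ on $V_0$.

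Lemma \ref{lem:shapiro} now gives $f$ with $f(0)=e$ and $c_v=f(f^v)^{-1}$, and $f\in N(G)$ by \eqref{eq:N}.
The automorphisms $\theta$ and $\ad(f)$ agree on $V$ and on $\Ga_0$.
These subgroups generate $G$, so $\theta=\ad(f)$.

{\bf Kernel.}
Suppose that $D(\zeta,f)A_{\varphi,\beta}=\id_G$.
This automorphism sends $\Ga_x$ to $\Ga_{\varphi x}$, so $\varphi=\id$.
Then $A_{\varphi,\beta}$ fixes $V$ pointwise, hence so does $D(\zeta,f)$.
By Lemma \ref{lem:D}, $\zeta=e$ and $f=\ov g$ for some $g\in\Ga$.
Restricting to $\Ga_0$ gives $\beta=\ad(g)^{-1}$.
Conversely $\ad(\ov g)=A_{\id,\ad(g)}$, so every $(e,\ov g,\id,\ad(g)^{-1})$ lies in the kernel.
\end{proof}

\begin{thebibliography}{BEM22}

\bibitem[BEM22]{BEM22}
J.~Belk, L.~Elliott, and F.~Matucci.
\newblock A short proof of Rubin's theorem.
\newblock {\em arXiv:2203.05930}, 2022.

\bibitem[BL10]{BL10}
C.~Bleak and D.~Lanoue.
\newblock A family of non-isomorphism results.
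\newblock {\em Geom. Dedicata}, 146:21--26, 2010.

\bibitem[Bro20a]{Bro20a}
A.~Brothier.
\newblock Classification of Thompson related groups arising from Jones technology I.
\newblock {\em arXiv:2010.03765}, 2020.

\bibitem[Bro20b]{Bro20b}
A.~Brothier.
\newblock Classification of Thompson related groups arising from Jones technology II.
\newblock {\em arXiv:2011.13124}, 2020.

\bibitem[CFP96]{CFP96}
J.W. Cannon, W.J. Floyd, and W.R. Parry.
\newblock Introductory notes on Richard Thompson's groups.
\newblock {\em Enseign. Math.}, 42:215--256, 1996.

\bibitem[DNL25]{DNL25}
C.~De Nicola Larsen.
\newblock Rigidity and automorphisms of groups constructed using Jones' technology.
\newblock {\em New York J. Math.}, 31:368--437, 2025.

\bibitem[Jon17]{Jon17}
V.F.R. Jones.
\newblock Some unitary representations of Thompson's groups $F$ and $T$.
\newblock {\em J. Comb. Algebra}, 1(1):1--44, 2017.

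\bibitem[Jon18]{Jon18}
V.F.R. Jones.
\newblock A no-go theorem for the continuum limit of a periodic quantum spin chain.
\newblock {\em Comm. Math. Phys.}, 357(1):295--317, 2018.

\bibitem[KK51]{KK51}
M.~Krasner and L.~Kaloujnine.
\newblock Produit complet des groupes de permutations et probl\`eme d'extension de groupes III.
\newblock {\em Acta Sci. Math. (Szeged)}, 14:69--82, 1951.

\bibitem[Neu64]{Neu64}
P.M. Neumann.
\newblock On the structure of standard wreath products of groups.
\newblock {\em Math. Z.}, 84:343--373, 1964.

\bibitem[Rub96]{Rub96}
M.~Rubin.
\newblock Locally moving groups and reconstruction problems.
\newblock {\em Math. Appl.}, 354:121--157, 1996.

\bibitem[Tan16]{Tan16}
S.~Tanushevski.
\newblock A new class of generalized Thompson's groups and their normal subgroups.
\newblock {\em Comm. Algebra}, 44:4378--4410, 2016.

\bibitem[WZ18]{WZ18}
S.~Witzel and M.~Zaremsky.
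\newblock Thompson groups for systems of groups, and their finiteness properties.
\newblock {\em Groups Geom. Dyn.}, 12(1):289--358, 2018.

\end{thebibliography}

\end{document}
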